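\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Plane Curves with Ten Multiple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts the
dimension of a system of plane curves with general multiple points,
and its first open case is that of ten points. We bound the dimension
of such a system in terms of the residue of its canonical degree
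modulo twice its degree on the cubic through nine of the points. The
bound proves the conjecture on infinitely many hyperplanes of the
Picard lattice. We also show that the $(-1)$-curves conjecture for ten
points is equivalent to the nefness of one arbitrarily short arc of a
parabola.
\end{abstract}

\maketitle

Let $X$ be the blow-up of the complex projective plane in ten very
general points, $H$ the class of a line, $E_1,\ldots,E_{10}$ the
exceptional curves and $K$ the canonical class. We write
\[
  F=3H-E_1-\ldots-E_9
\]
for the class of the cubic through the first nine points.

The sections of $L=dH-\sum m_iE_i$, $m_i\geq 0$, are the forms of
degree $d$ with multiplicity at least $m_i$ in the $i$-th point. One
calls $L$ \emph{non-special} if
\[
  h^0(X,L)=\max\{0,\chi(L)\}.
\]
The conjecture of Segre, Harbourne, Gimigliano and Hirschowitz (SHGH)
says that this holds unless $L.E\leq -2$ for some $(-1)$-curve $E$. It
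implies the \emph{$(-1)$-curves conjecture}, according to which every
irreducible curve of negative self-intersection on $X$ is a
$(-1)$-curve.

For at most nine points both conjectures are classical. For ten points
SHGH is known if all $m_i\leq 11$ (see \cite{DuJ07}), and if all $m_i$
are equal to $m$ and $d/m\geq 174/55$ (see \cite{CiM11}). Nagata's
conjecture, which says here that $\sqrt{10}\,H-\sum E_i$ is nef, has
recently been proved in \cite{Ope26} (see also \cite{Tev26}).

Classes with $K.L\leq 0$ can be treated by moving all ten points onto
a cubic, as in \cite{Har85}. In this way one obtains the following
(see \cite{deF10}).

\begin{proposition}\label{prop:perp}
  Every real class $v$ on $X$ with $K.v=0$, $v^2\geq 0$ and
  $H.v\geq 0$ is nef.
\end{proposition}

From this, round pieces of the nef cone on which $K$ is positive were
derived in \cite{CMR23} for thirteen or more points. For ten points
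and $K.L>0$, however, the cubic splits off and the specialisation
loses $K.L\cdot(K.L+1)/2$ conditions.

We show that the loss can be made to depend only on the residue of
$K.L$ modulo $2F.L$. For a class $L$ with
\begin{equation}\label{eq:hyp}
  b:=F.L=3d-m_1-\ldots-m_9\geq 1\quad\mbox{and}\quad m_{10}\geq 0
\end{equation}
we have $K.L=m_{10}-b$, and we define $\rho$ by
\[
  \rho\equiv K.L \pmod{2b},\qquad -b\leq\rho<b.
\]

Our main results are:

\begin{theorem}\label{thm:bound}
  Suppose that $L\in\Pic(X)$ satisfies \eqref{eq:hyp}. Then
  \[
    h^0(X,L)\leq\max\Big\{0,\;\chi(L)+\frac{\rho(\rho+1)}{2}\Big\}.
  \]
  Moreover, $L$ is non-special if $\chi(L)\geq|\rho|\cdot b$.
\end{theorem}

\begin{theorem}\label{thm:shgh}
  Suppose that $L\in\Pic(X)$ satisfies \eqref{eq:hyp} and that
  $m_{10}$ or $m_{10}+1$ is an odd multiple of $3d-m_1-\ldots-m_9$.
  Then $L$ is non-special.
\end{theorem}

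Each odd integer thus gives two hyperplanes of $\Pic(X)$ on which SHGH
holds for all classes satisfying \eqref{eq:hyp}. The multiplicities
need not be bounded or equal, and the classes with $\chi(L)=0$ are
included.

We do not prove SHGH for all systems with ten points, nor the
$(-1)$-curves conjecture. The latter concerns a nine-dimensional
family of rays, and we reduce it to a one-dimensional one. For this
let
\[
  \Xi=\{\xi\in\Pic(X)\otimes{\mathbb R}\;|\;
  K.\xi=0,\ \xi^2=0,\ F.\xi=1\}\cong{\mathbb R}^8,
\]
and consider for $\xi\in\Xi$ the parabola of classes of
self-intersection zero
\[
  \xi(s)=\xi-sK+\frac{s^2}{2}F,\qquad s\geq 0.
\]

\begin{theorem}\label{thm:arc}
  There is a subset of $\Xi$ of full Lebesgue measure such that for
  each $\xi$ in it and each $\varepsilon>0$ the following are
  equivalent:
  \begin{enumerate}
  \item[1)] The $(-1)$-curves conjecture holds on $X$.
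  \item[2)] The class $\xi(s)$ is nef for $0<s<\varepsilon$.
  \end{enumerate}
\end{theorem}

For Theorem \ref{thm:bound} we specialise $X$ to a surface containing
a negative curve which does not deform, and we study the rank two
normal bundle of this curve in the total space. This device is not
new. Petrakiev \cite{Pet12} applied semistable bundles on elliptic
curves to homogeneous systems. Laface and Ugaglia \cite{LaU26},
Malara, Merta, Szpond and Zieli\'nski \cite{MMSZ26}, and Pokora and
Szemberg \cite{PoS26} obtained nef classes by reflection in such a
curve. Here we use a form of the reflection which preserves the Euler
characteristic, and we apply it to the fibres of Halphen pencils of
arbitrary index.

In Section \ref{sec:obstructed} we prove this form of the reflection.
In Section \ref{sec:halphen} we apply it on Halphen surfaces and
obtain Theorems \ref{thm:bound} and \ref{thm:shgh}. Section
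\ref{sec:nef} deals with the nef cone and contains the proof of
Theorem \ref{thm:arc}.


\section{Obstructed Elliptic Curves}\label{sec:obstructed}

Let $\pi:{\mathcal Y}\rightarrow T$ be a smooth projective family of
surfaces over a smooth affine curve, let $Y$ be the fibre over
$0\in T$, and let $Y_\epsilon$ be its first order neighbourhood, a
flat scheme over $\C[\epsilon]/\langle\epsilon^2\rangle$. The conormal
bundle $V$ of a smooth curve $C\subset Y$ in ${\mathcal Y}$ sits in an
exact sequence
\begin{equation}\label{eq:conormal}
  0\longrightarrow\ko_C\longrightarrow V\longrightarrow\ko_C(-C)
  \longrightarrow 0,
\end{equation}
where $\ko_C$ is generated by a local parameter of $T$ at $0$.

We call $C$ \emph{obstructed} if it does not extend to a Cartier
divisor $C_\epsilon\subset Y_\epsilon$ which is flat over
$\C[\epsilon]/\langle\epsilon^2\rangle$. The kernel of a splitting
$V\rightarrow\ko_C$ would define such a divisor. Thus
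\eqref{eq:conormal} does not split if $C$ is obstructed.

\begin{lemma}\label{lem:reflection}
  Let $C\subset Y$ be an obstructed smooth elliptic curve with
  $C^2=-1$. Let ${\mathcal L}$ be a line bundle on ${\mathcal Y}$,
  with restriction $L$ to $Y$. Suppose that $e=-L.C\geq 0$ and that
  the square of the degree zero line bundle $\ko_C(L-eC)$ is not
  trivial.

  Then $L'=L-(2e+1)C$ satisfies $\chi(L')=\chi(L)$, and
  \[
    h^0(Y_t,{\mathcal L}_t)\leq h^0(Y,L')
  \]
  for general $t\in T$.
\end{lemma}

\begin{proof}
  We have $K_Y.C=1$, so Riemann--Roch gives
  \[
    \chi(L-cC)-\chi(L)=c\cdot\Big(e-\frac{c-1}{2}\Big),
  \]
  which vanishes for $c=2e+1$.

  The line bundle $\delta=\det V=\ko_C(-C)$ has degree one, and
  \eqref{eq:conormal} does not split. Hence $V$ is the indecomposable
  bundle of rank two with determinant $\delta$. By \cite{Ati57} it is
  stable, and $V\otimes V^*$ is the direct sum of the four line
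  bundles $\tau$ with $\tau^2=\ko_C$. As $V\cong V^*\otimes\delta$, it
  follows that $V^{\otimes 2k}$ is a direct sum of bundles
  $\delta^k\otimes\tau$, and that $V^{\otimes(2k+1)}$ is a direct sum
  of bundles $V\otimes\delta^k\otimes\tau$.

  For $k<e$ both $L\otimes\delta^k\otimes\tau$ and
  $L\otimes V\otimes\delta^k\otimes\tau$ are stable of negative
  degree. For $k=e$ the first of them is $\ko_C(L-eC)\otimes\tau$,
  which has degree zero and is not trivial. None of these bundles has
  a non-zero section. Since $\Sym^iV$ is a direct summand of
  $V^{\otimes i}$, we get
  \begin{equation}\label{eq:vanishing}
    H^0(C,L\otimes\Sym^iV)=0\quad\mbox{for }0\leq i\leq 2e.
  \end{equation}

  If ${\mathcal I}$ is the ideal of $C$ in ${\mathcal Y}$, then
  ${\mathcal I}^i/{\mathcal I}^{i+1}=\Sym^iV$. By \eqref{eq:vanishing}
  and induction on $i$, every global section of ${\mathcal L}$ lies in
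  ${\mathcal I}^{2e+1}{\mathcal L}$. Its restriction to $Y$ therefore
  lies in $H^0(Y,L')\subseteq H^0(Y,L)$.

  Finally, $\pi_*{\mathcal L}$ is locally free, its rank is
  $h^0(Y_t,{\mathcal L}_t)$ for general $t$, and its fibre at $0$
  injects into $H^0(Y,L)$. We have just seen that the image is
  contained in $H^0(Y,L')$.
\end{proof}


\section{Halphen Surfaces}\label{sec:halphen}

We identify the Picard groups of all blow-ups of the plane in ten
distinct ordered points by means of the basis $H,E_1,\ldots,E_{10}$,
and we write $E=E_{10}$. By semicontinuity, $h^0(X,L)\leq h^0(Y,L)$
for every such blow-up $Y$ and every class $L$.

Fix a smooth plane cubic $\Gamma$, with a flex as origin of its group
law, and an integer $N\geq 2$. Ten points
$p_1,\ldots,p_{10}\in\Gamma$ define a homomorphism
\[
  \omega:K^\perp\longrightarrow\Pic^0(\Gamma)=\Gamma,\qquad
  dH-\sum m_iE_i\mapsto-\sum m_ip_i.
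\]
The coordinates $m_i$ embed the lattice $K^\perp$ into $\Z^{10}$, and
the group $\Gamma$ is divisible. Hence every homomorphism
$K^\perp\rightarrow\Gamma$ arises in this way. As $F$ is a primitive
vector of $K^\perp$, we may choose the points such that
\begin{equation}\label{eq:kernel}
  \ker(\omega)=\Z\cdot NF.
\end{equation}
They are then distinct, because $E_i-E_j\notin\ker(\omega)$ for
$i\neq j$.

Let $S$ be the blow-up of $p_1,\ldots,p_9$. We denote the strict
transform of $\Gamma$ on $S$ again by $F$. Its normal bundle has order
$N$, so $S$ is a \emph{Halphen surface of index} $N$. This means that
$h^0(S,F)=1$ and that $|NF|$ is a base point free pencil whose general
member is a smooth elliptic curve disjoint from $F$ (see e.g.\
\cite{CaD12} Sec.\ 2).

For $x\in S$ let $Y_x$ be the blow-up of $S$ in $x$, and let
$Y_0=Y_{p_{10}}$. The strict transform $D\subset Y_0$ of $\Gamma$ has
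class $F-E=-K$. Thus $D^2=-1$, and $\ko_D(v)=\omega(v)$ for
$v\in K^\perp$.

We first compute on $Y_0$. Part (a) below is Proposition
\ref{prop:perp} for this special surface.

\begin{lemma}\label{lem:cubic}
  Let $v\in K^\perp$ with $b=F.v\geq 1$.
  \begin{enumerate}
  \item[(a)] If $v^2\geq 0$, then $v$ is nef on $Y_0$.
  \item[(b)] $h^0(Y_0,v-D)=\max\{0,\,1+v^2/2\}$.
  \item[(c)] If $2\leq j\leq b$ and $v^2\geq 2b(j-1)$, then
    $h^0(Y_0,v-jD)=\chi(v-jD)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Q$ be the convex cone of real classes $w$ with $w^2\geq 0$ and
  $H.w\geq 0$. By the Hodge index theorem any two elements of $Q$ have
  non-negative intersection. Since $F\in Q$ and $F.v>0$, we have
  $v\in Q$ if and only if $v^2\geq 0$.

  Let $B\neq D$ be an irreducible curve on $Y_0$ and $a=B.D\geq 0$.
  The orthogonal projection of $B$ to $K^\perp$ is the effective class
  $B+aD$. By adjunction,
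  \[
    (B+aD)^2=B^2+a^2\geq a^2+a-2,
  \]
  which is non-negative if $a\geq 1$. If $a=0$, then $B$ is disjoint
  from $D$, so its class is a multiple of $F$ by \eqref{eq:kernel}. In
  both cases $B+aD\in Q$. As $D$ projects to zero, the projection of
  every effective class lies in $Q$.

  For $v\in Q$ we get $v.B=v.(B+aD)\geq 0$ and $v.D=0$, which proves
  (a).

  For (b) note that $v-D=K+v$ has Euler characteristic $1+v^2/2$, and
  that $h^2(K+v)=h^0(-v)=0$ since $F$ is nef. If $v^2<0$, then $v-D$
  is not effective, because its projection $v$ is not in $Q$. If
  $v^2>0$, then $v$ is nef and big, and the claim follows from
  Kawamata--Viehweg vanishing.

  If $v^2=0$, it suffices to show that $h^0(v)\leq 1$. Otherwise $|v|$
  has a non-zero moving part $M$. Since $v$ is nef we have
  $0\leq v.M\leq v^2=0$, so by the Hodge index theorem $M$ is a
  positive rational multiple of $v$. Then $M.D=0$, and a general
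  member of $|M|$ is disjoint from $D$. By \eqref{eq:kernel} $M$ is a
  multiple of $F$, contradicting $F.v>0$.

  For (c) put $v_0=v-(j-1)F$. Then $v_0^2=v^2-2b(j-1)\geq 0$, so $v_0$
  is nef by (a). Moreover $v_0.E=v_0.F=b$. The class
  \[
    A=v-jD-K=v_0+(j-1)E
  \]
  satisfies $A.E=b-j+1>0$, and hence it is nef. It is big, since
  \[
    A^2=v_0^2+(j-1)(2b-j+1)>0.
  \]
  We conclude again by Kawamata--Viehweg vanishing.
\end{proof}

Next we exhibit two kinds of obstructed curves. In both cases the
special fibre $Y$ is rational, so $H^1(Y,\ko_Y)=0$ and a line bundle
on $Y_\epsilon$ is determined by its restriction to $Y$. An extension
$C_\epsilon$ of $C$ is therefore the zero scheme of a section of the
line bundle on $Y_\epsilon$ which has the same coordinates as $C$ in
the basis $H,E_1,\ldots,E_{10}$.

\begin{lemma}\label{lem:D}
  Let $L$ be a class with $F.L\geq 1$ and $e=K.L\geq 0$. Then for
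  general $x\in S$
  \[
    h^0(Y_x,L)\leq h^0\big(Y_0,L-(2e+1)D\big).
  \]
\end{lemma}

\begin{proof}
  Keep $p_1,\ldots,p_9$ fixed, and let the tenth point move along a
  line which meets $\Gamma$ transversally in $p_{10}$. An extension
  $D_\epsilon$ would be given by a cubic form $g+\epsilon g'$ vanishing
  in the nine fixed points and along the moving point, where $g$ is
  the equation of $\Gamma$. Since $h^0(S,F)=1$, the form $g'$ is a
  multiple of $g$. Then the line is tangent to $\Gamma$ in $p_{10}$,
  contrary to its choice. Thus $D$ is obstructed.

  The class $L-eD$ lies in $K^\perp$ and has positive intersection
  with $F$. By \eqref{eq:kernel} its restriction to $D$ is not a
  torsion element. Lemma \ref{lem:reflection} gives the inequality for
  a general point of the line, and semicontinuity gives it for a
  general point of $S$.
\end{proof}

\begin{lemma}\label{lem:C}
  Let $L$ be a class with $b=F.L\geq 1$ and $e=E.L-Nb\geq 0$. Then for
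  general $x\in S$
  \[
    h^0(X,L)\leq h^0\big(Y_x,L-(2e+1)(NF-E)\big).
  \]
\end{lemma}

\begin{proof}
  Let $G\in|NF|$ be the member through $x$. As $x$ is general, $G$ is
  smooth and disjoint from $F$, and $x$ lies on none of
  $E_1,\ldots,E_9$. The strict transform $C\subset Y_x$ of $G$ has
  class $NF-E$, so $C^2=-1$ and $L.C=-e$.

  Keep $p_1,\ldots,p_8$ and $x$ fixed, and let the ninth point move in
  an affine neighbourhood $T\subset\Gamma$ of $p_9$. The strict
  transforms of $\Gamma$ form a divisor
  ${\mathcal F}\cong\Gamma\times T$ in the total space, and
  ${\mathcal F}$ is disjoint from $C$. If $C_\epsilon$ existed, the
  line bundle of class $NF-E$ would be trivial on
  ${\mathcal F}\cap Y_\epsilon$. But its restriction to ${\mathcal F}$
  is classified by the map
  \[
    T\longrightarrow\Pic^0(\Gamma),\qquad
    t\mapsto-N\cdot(p_1+\ldots+p_8+t),
  \]
  whose differential vanishes nowhere. Thus $C$ is obstructed.

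  Write $L=L_S-(e+Nb)E$ with $L_S\in\Pic(S)$. Under the isomorphism
  $C\cong G$ we have $\ko_C(E)=\ko_G(x)$ and $\ko_C(C)=\ko_G(-x)$, so
  that
  \[
    \ko_C(L-eC)=\ko_G(L_S)\otimes\ko_G(-Nb\cdot x).
  \]
  Since $Nb\neq 0$, the square of this bundle is trivial for only
  finitely many $x$ on each $G$. We may therefore apply Lemma
  \ref{lem:reflection}, and we conclude by semicontinuity.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
  Choose $n\geq 1$ with $(2n-2)b\leq m_{10}<2nb$. Then
  \[
    \rho=m_{10}-(2n-1)b.
  \]
  We use the surfaces above with $N=\max\{n,2\}$.

  If $n=1$, put $L'=L$, so that $K.L'=\rho$. If $n\geq 2$, then
  $e=m_{10}-nb\geq 0$, and we put $L'=L-(2e+1)(nF-E)$. In this case
  \[
    K.L'=m_{10}-b-(2e+1)=-1-\rho.
  \]
  By semicontinuity in the first case and by Lemma \ref{lem:C} in the
  second, $h^0(X,L)\leq h^0(Y_x,L')$ for general $x\in S$.

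  If $K.L'<0$, put $L''=L'$. Otherwise put $L''=L'-(2K.L'+1)D$, so that
  $K.L''=-1-K.L'$. By semicontinuity, respectively by Lemma
  \ref{lem:D}, we arrive at
  \begin{equation}\label{eq:reduction}
    h^0(X,L)\leq h^0(Y_0,L'').
  \end{equation}

  Neither step changes the Euler characteristic or the intersection
  with $F$. Moreover $K.L''=-j$, where $-j$ is the negative one of the
  two numbers $\rho$ and $-1-\rho$. In particular,
  \[
    1\leq j\leq b,\qquad j(j-1)=\rho(\rho+1),\qquad j-1\leq|\rho|.
  \]
  The class $v=L''+jD$ lies in $K^\perp$ and satisfies $F.v=b$.
  Riemann--Roch for $L''=v-jD$ gives
  \begin{equation}\label{eq:v}
    1+\frac{v^2}{2}=\chi(L)+\frac{j(j-1)}{2}.
  \end{equation}
  Since $h^0(Y_0,L'')\leq h^0(Y_0,v-D)$, the first claim follows from
  \eqref{eq:reduction}, \eqref{eq:v} and Lemma \ref{lem:cubic} (b).

  The class $F$ is nef on $X$ and $F.(K-L)<0$. Hence $h^2(X,L)=0$, and
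  \begin{equation}\label{eq:lower}
    h^0(X,L)\geq\max\{0,\chi(L)\}.
  \end{equation}
  If $j=1$, the first claim therefore shows that $L$ is non-special.
  If $j\geq 2$ and $\chi(L)\geq|\rho|\cdot b$, then \eqref{eq:v} gives
  $v^2\geq 2\chi(L)\geq 2b(j-1)$. By Lemma \ref{lem:cubic} (c) and
  \eqref{eq:reduction} we get $h^0(X,L)\leq\chi(L)$, and $L$ is
  non-special by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shgh}]
  The hypothesis says that $\rho=0$ or $\rho=-1$. The upper bound of
  Theorem \ref{thm:bound} then agrees with the lower bound
  \eqref{eq:lower}.
\end{proof}

\begin{example}
  The class
  \[
    P=123H-40(E_1+\ldots+E_9)-27E_{10}
  \]
  has $P^2=0$, $F.P=9$ and $K.P=18$. For $k\geq 1$ and $a\in\Z$ the
  class $kP+aF$ has $m_{10}=3b$ and Euler characteristic $1+9k(a-1)$.
  Taking $a=1$, we find for every $k$ exactly one plane curve of degree
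  $123k+3$ with multiplicity at least $40k+1$ in nine general points
  and at least $27k$ in a tenth. Taking $a=0$, we find that no positive
  multiple of $P$ is effective.
\end{example}

\begin{remark}\label{rem:weyl}
  Let $W$ be the group generated by the reflections in the classes
  $E_i-E_{i+1}$ and $H-E_1-E_2-E_3$. It fixes $K$, and by \cite{Nag60}
  we have $h^0(X,wL)=h^0(X,L)$ for all $w\in W$. In Theorems
  \ref{thm:bound} and \ref{thm:shgh} one may thus replace $F$ by any
  of the infinitely many classes $f$ in its orbit. For instance, a
  class with $K.L\geq 0$ is non-special as soon as $2f.L$ is a positive
  divisor of $K.L$ or of $K.L+1$ for one such $f$.
\end{remark}


\section{The Nef Cone}\label{sec:nef}

Consider the nine-dimensional hyperbolic space
\[
  {\mathbb H}=\{v\in\Pic(X)\otimes{\mathbb R}\;|\;
  K.v=0,\ v^2=1,\ H.v>0\}.
\]
For $v\in{\mathbb H}$ the class $v-K$ has self-intersection zero and
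canonical degree one. We put
\[
  {\mathbb H}_{\rm nef}=\{v\in{\mathbb H}\;|\;v-K\mbox{ is nef on }X\}.
\]
This set is closed. By Remark \ref{rem:weyl} the group $W$ preserves
the effective cone, hence also the nef cone and
${\mathbb H}_{\rm nef}$. The following reformulation is well known
(compare \cite{deF10}).

\begin{lemma}\label{lem:equivalence}
  The $(-1)$-curves conjecture holds on $X$ if and only if
  ${\mathbb H}_{\rm nef}={\mathbb H}$.
\end{lemma}

\begin{proof}
  Let $Q$ be as in the proof of Lemma \ref{lem:cubic}, and let
  $v\in{\mathbb H}$. Then $v-K\in Q$, so $v-K$ is non-negative on every
  curve of non-negative self-intersection. If $B$ is a $(-1)$-curve,
  then $(v-K).B=v.B+1>0$ by Proposition \ref{prop:perp}. So the
  conjecture implies that $v-K$ is nef.

  Conversely, suppose that ${\mathbb H}_{\rm nef}={\mathbb H}$, and let
  $B$ be an irreducible curve with $B^2<0$ which is not a $(-1)$-curve.
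  By adjunction $a=K.B\geq 0$. Write $B=w-aK$ with $K.w=0$. Then
  \[
    v.w-a=(v-K).B\geq 0\quad\mbox{for all }v\in{\mathbb H}.
  \]
  The cone $Q\cap K^\perp$ is self-dual in $K^\perp$, so $w\in Q$. The
  infimum of $v.w$ over ${\mathbb H}$ is then $\sqrt{w^2}$. Hence
  $B^2=w^2-a^2\geq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
  The group $W$ is the Coxeter group of type $E_{10}$. It acts on
  ${\mathbb H}$ as a discrete group whose fundamental domain is a
  simplex of finite volume (see \cite{Hum90} Sec.\ 6.8 and 6.9). By
  Selberg's lemma it has a torsion free subgroup $W_0$ of finite index.

  By Hopf's theorem \cite{Hop39} the geodesic flow of the finite volume
  hyperbolic manifold $W_0\backslash{\mathbb H}$ is ergodic. So for
  almost every unit tangent vector, every tail of the geodesic ray
  which it defines is dense in $W_0\backslash{\mathbb H}$. Two rays in
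  ${\mathbb H}$ with the same endpoint at infinity approach each other,
  after a shift of the parameter. The property therefore depends only
  on the endpoint, and it holds for almost every endpoint.

  The set $\Xi$ is the sphere at infinity of ${\mathbb H}$ with the ray
  of $F$ removed. Let $\xi\in\Xi$ be an endpoint with the above
  property. The classes
  \[
    v_s=\frac1s\,\xi+\frac s2\,F,\qquad s>0,
  \]
  lie in ${\mathbb H}$. They form the geodesic joining $F$ to $\xi$,
  and they tend to the endpoint $\xi$ as $s\rightarrow 0$. Moreover,
  \[
    \xi(s)=s\cdot(v_s-K).
  \]
  By Lemma \ref{lem:equivalence}, 1) implies 2). If 2) holds, then
  ${\mathbb H}_{\rm nef}$ contains the ray
  $\{v_s\;|\;0<s<\varepsilon\}$ and its $W$-orbit, which is dense.
  Being closed, ${\mathbb H}_{\rm nef}$ equals ${\mathbb H}$, and Lemma
  \ref{lem:equivalence} gives 1).
\end{proof}

\begin{remark}
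  Theorem \ref{thm:shgh} shows that $\xi(s)$ is nef for every
  $\xi\in\Xi$ and every even integer $s\geq 0$. Indeed, let $L$ be an
  integral class with $F.L>0$, $K.L=s\cdot F.L$ and $L^2>0$. All its
  positive multiples are non-special, so its volume is $L^2$. If
  $L=P+Z$ is the Zariski decomposition, the volume is $P^2=L^2-Z^2$.
  Hence $Z=0$ and $L$ is nef. The class $\xi(s)$ is a limit of positive
  multiples of such classes.

  Our argument does not reach the small values of $s$ which Theorem
  \ref{thm:arc} asks for.
\end{remark}


\end{document}
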